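\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{sublemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Vrm{\mathrm{V}}
\newcommand\Vfrak{\mathfrak{V}}
\newcommand\Xcal{\mathcal{X}}
\newcommand\Ycal{\mathcal{Y}}
\newcommand\Wcal{\mathcal{W}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\GBC{\mathsf{GBC}}
\newcommand\ETR{\mathsf{ETR}}
\newcommand\KM{\mathsf{KM}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\HOD{\mathrm{HOD}}
\newcommand\Def{\operatorname{Def}}
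\newcommand\hgt{\operatorname{ht}}
\newcommand\forces{\Vdash}
\newcommand\rest{\upharpoonright}
\newcommand\below{\vartriangleleft}
\newcommand{\seq}[1]{{\left\langle #1 \right\rangle}}
\renewcommand{\phi}{\varphi}

\title{Forcing and elementary transfinite recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The principle $\ETR$ of Elementary Transfinite Recursion says that first-order recursions along class well-orders have solutions. I determine whether forcing preserves it: $(A)$ a tame class forcing which adds no sets can destroy $\ETR$, by adding a class well-order longer than all those of the ground model; and $(B)$ over a model of $\ETR$, set forcing, and more generally $\Ord$-cc forcing, adds no new order types and preserves $\ETR$. This settles questions left open by Hamkins and Woodin \cite{HW}.
\end{abstract}

\maketitle

\section{Introduction}

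A \emph{class well-order} is a linear order on a class which has no infinite descending sequence. Such an order may be much longer than $\Ord$. G\"odel--Bernays set theory with global choice, $\GBC$, proves that first-order induction along class well-orders is valid. It does not prove that classes can be defined by recursion along them, and adding this as an axiom gives one of the principal theories between $\GBC$ and Kelley--Morse set theory $\KM$.

\begin{definition}
For a class well-order $\Gamma$, the schema $\ETR_\Gamma$ asserts, for each first-order formula $\phi$ with set and class parameters, that there is a class $U \subseteq \Gamma \times \Vrm$ whose slices satisfy
\[
U_\gamma = \{ x : \phi(x,\gamma,U \rest \gamma) \}
\]
for all $\gamma \in \Gamma$. Here $U \rest \gamma$ is the part of $U$ indexed below $\gamma$. \emph{Elementary Transfinite Recursion} $\ETR$ asserts that $\ETR_\Gamma$ holds for every class well-order $\Gamma$.
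\end{definition}

Fujimoto \cite{Fuj} introduced this principle and related it to iterated truth predicates. Gitman and Hamkins \cite{GH} proved that it is equivalent over $\GBC$ to the determinacy of clopen class games, and its fragment $\ETR_\Ord$ is equivalent to the class forcing theorem \cite{GHHSW}.

Both $\GBC$ and $\KM$ are preserved by tame class forcing. Whether $\ETR$ is preserved by forcing is a question which arose in work of Gitman and Hamkins, and it appears as \cite[Question 1.36]{WilDiss} and \cite[Question 1]{HW}. The best previous results are in the paper of Hamkins and Woodin \cite{HW}. They prove that pretame forcing preserves the stronger principle of open class determinacy, that it preserves $\ETR_\Gamma$ for each fixed ground model $\Gamma$ (an observation of Gitman and Hamkins), and that countably strategically closed pretame forcing preserves $\ETR$. The difficulty with the general case is that forcing might add a class well-order with a new order type. They ask whether this can happen, and whether $\ETR$ rules it out \cite[Question 3]{HW}. My first main theorem says that it can happen, and that $\ETR$ can be lost as a result.

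\begin{maintheorem} \label{main:destroy}
Let $(M,\Ycal)$ be any countable model of $\GBC + \ETR$. There are $\Xcal \subseteq \Ycal$ with $(M,\Xcal) \models \GBC + \ETR$ and a tame class forcing $\Pbb \in \Xcal$ which adds no sets, so that in every extension of $(M,\Xcal)$ by $\Pbb$:
\begin{enumerate}
\item there is a class well-order $\Gamma$ so that each class well-order in $\Xcal$ embeds into a proper initial segment of $\Gamma$; and
\item $\ETR$ fails.
\end{enumerate}
\end{maintheorem}

So the counterexample needs only the consistency of $\GBC + \ETR$, and no consistent first-order hypothesis about sets will exclude it. The passage from $\Ycal$ to $\Xcal$ cannot be avoided, since $\Ycal$ might satisfy open class determinacy.

Adding a long well-order is the only way to destroy $\ETR$. This is the observation behind the positive results of \cite{HW}, and I record it in the form to be used later.

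\begin{lemma} \label{lem:embed}
Suppose $(M,\Xcal) \models \GBC + \ETR$, and consider a pretame forcing extension in which every class well-order embeds into a class well-order from $\Xcal$. Then the extension satisfies $\ETR$, and each of its class well-orders is isomorphic to one from $\Xcal$.
\end{lemma}

\begin{proof}
Work in the extension, and let $h$ embed $\Gamma$ into $\Theta \in \Xcal$. By \cite{HW}, $\Theta$ is still a well-order and $\ETR_\Theta$ still holds. A recursion along $\Gamma$ becomes a recursion along $\Theta$ if we copy it to the range of $h$ and leave all other slices empty. So $\ETR$ holds. It follows that one of $\Gamma$ and $\Theta$ is isomorphic to an initial segment of the other \cite[Section 3]{HW}. If $\Theta$ were isomorphic to a proper initial segment of $\Gamma$, composing with $h$ would embed $\Theta$ into a proper initial segment of itself. So $\Gamma$ is isomorphic to an initial segment of $\Theta$, and all of those are in $\Xcal$.
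\end{proof}

Which forcings satisfy the hypothesis of the lemma? Hamkins and Woodin stress that their questions are open even for the forcing to add one Cohen real. My second main theorem covers all set forcing. Recall that a class forcing has the \emph{$\Ord$-cc} if each of its antichains is a set.

\begin{maintheorem} \label{main:preserve}
Over $\GBC + \ETR$, every set forcing, and more generally every class forcing with the $\Ord$-cc, preserves $\ETR$. Each class well-order of the extension is isomorphic to a class well-order of the ground model.
\end{maintheorem}

The last step of Main Theorem~\ref{main:destroy}, from a long well-order to the failure of $\ETR$, follows a pattern from set-theoretic geology. Williams \cite{WilMantle}, adapting an argument of Harrington about iterated $\HOD$ (see \cite[Section 7]{Zad}), built a model whose $\omega$-th inner mantle is not a definable class. In that construction a set passes from one inner mantle to the next by being coded cofinally often, so that iterating the mantle prunes a tree of codes. The tree is laid out using only a bounded amount of truth, and yet the codes which survive all the pruning reveal a full truth predicate. Hence the limit of the pruning cannot be a class. For that step I use a similar mechanism, with the mantle replaced by the bare operation of keeping those codes which have cofinally many codes above them. What changes is the role of the forcing. Here the codes are already in the ground model, but no well-order there is long enough to finish the pruning. The forcing supplies one. It shoots a club through a class of ordinals defined by a self-reference in the style of Rosser.

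Section~\ref{sec:coding} sets up the codes and the pruning. Section~\ref{sec:preserve} proves Main Theorem~\ref{main:preserve}, and needs from Section~\ref{sec:coding} only the two background facts at its start. Section~\ref{sec:destroy} proves Main Theorem~\ref{main:destroy}. A short final section raises two further problems.

\section{Coding truth into a pruning sequence} \label{sec:coding}

Let me first fix conventions. Models are written $(M,\Xcal)$, where $M$ is the sets and $\Xcal$ is the classes, and $\Def(M;A)$ is the collection of classes first-order definable over $M$ from $A$ and set parameters. Models need not be transitive, nor even $\omega$-standard. Notions such as formula, satisfaction, elementarity, and well-foundedness are computed inside the model unless I say otherwise. A \emph{standard} natural number is one from the metatheory.

A class relation $R$ is \emph{well-founded} if there is no sequence $\seq{a_i : i < \omega}$ with $a_{i+1} \mathrel R a_i$ for all $i$. Such a sequence would be a set, so models with the same sets agree about well-foundedness. A \emph{ranking} of $R$ into a class well-order $\Gamma$ is a class function $\pi$ so that $b \mathrel R a$ implies $\pi(b) <_\Gamma \pi(a)$. It is \emph{continuous} if $\pi(a)$ is always the least strict upper bound of $\{ \pi(b) : b \mathrel R a \}$.

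\begin{fact}[{\cite[Section 3]{HW}}] \label{fact:rank}
$\GBC$ proves that every well-founded class relation has a ranking into some class well-order. $\GBC + \ETR$ proves that it has a continuous one.
\end{fact}

A class forcing is \emph{pretame} if for every condition $p$ and every set-indexed sequence $\seq{D_i : i \in I}$ of dense classes there are $q \le p$ and a set $\seq{d_i : i \in I}$ so that each $d_i \subseteq D_i$ is predense below $q$. It is \emph{tame} if it also preserves Power Set. Call it \emph{distributive} if every set-indexed sequence of dense open classes has dense intersection.

\begin{fact}[{see \cite[Chapter 2]{Fri} and \cite{HKS}}] \label{fact:forcing}
Over $\GBC$, pretame forcing preserves the axioms of $\GBC$ other than Power Set, and it satisfies the forcing theorem: for each first-order formula with class names as parameters the forcing relation is a class of the ground model, and whatever is true in an extension is forced by a condition in the generic. Distributive forcing is pretame and adds no sets, and hence is tame.
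\end{fact}

Our counterexample will be a model with as few classes as $\ETR$ permits. To describe it, it helps to reduce $\ETR$ to a single kind of recursion. A \emph{kernel} for a relation $R$ is a class $K$ so that for all sets $a$,
\[
a \in K \iff \neg \exists b\ (b \mathrel R a \text{ and } b \in K).
\]
A well-founded relation has at most one kernel, as there can be no minimal point of disagreement.

\begin{lemma} \label{lem:kernel}
Over $\GBC$, $\ETR$ holds if and only if every well-founded class relation has a kernel.
\end{lemma}

\begin{proof}
The forward direction holds because $\ETR$ gives recursion along all well-founded relations \cite[Lemma 7]{GH}. For the converse it is enough by \cite{GH} to see that clopen class games are determined. Call a position in such a game \emph{decided} if all plays through it have the same winner. We may assume the initial position is undecided. Put $b \mathrel R a$ if $a$ is undecided, $b$ extends $a$ by one move, and $b$ is not decided against the player who made that move. Because the game is clopen, $R$ is well-founded. Let $K$ be its kernel, and note that it contains all decided positions.

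From an undecided position outside $K$, the player to move can reach a position in $K$ which is not decided against her. From an undecided position in $K$, each move leads either to a position decided against the mover or to an undecided position outside $K$. So one of the two players can, until the game is decided in her favor, always move to a position in $K$ which is not decided against her. Choosing these moves with a global well-order gives a winning strategy.
\end{proof}

A \emph{truth predicate} for a structure $(\Vrm,\in,Y)$ is a class of pairs, each consisting of a formula and an assignment to its free variables, which obeys Tarski's recursion. An \emph{index} is a pair $e = (\phi,z)$ of a formula in three free variables and a set. Given a truth predicate $T$, the index $e$ determines the relation $R_e$ consisting of those $(b,a)$ for which $T$ declares $\phi(b,a,z)$ true.\footnote{In an $\omega$-nonstandard model $\phi$ may be nonstandard. This is harmless. Assertions such as ``the relation defined by $\phi$ is well-founded'' are built from instances of $\phi$ by standardly many connectives and quantifiers, so Tarski's recursion gives them their intended meaning.}

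\begin{definition}
A class $Y'$ is the \emph{jump} of $Y$ if $Y' = (\{0\} \times T) \cup (\{1\} \times K)$, where
\begin{itemize}
\item $T$ is a truth predicate for $(\Vrm,\in,Y)$; and
\item $K$ is a class of pairs, whose slice $K_e$ is a kernel for $R_e$ if $e$ is an index with $R_e$ well-founded, and is empty otherwise.
\end{itemize}
This is expressed by a single first-order sentence $\theta$ about the structure $(\Vrm,\in,Y,Y')$.
\end{definition}

In $\GBC$ jumps are unique, and $Y$ is definable from its jump. Under $\ETR$ they exist. Namely, $T$ is given by a recursion of length $\omega$, and $K$ comes from the kernel of the disjoint union of the well-founded $R_e$. For a class $Z$ and standard $n$, let $Z_n$ be the $n$-th iterated jump of $Z$, starting from $Z_0 = Z$. Say that $(M,\Xcal) \models \GBC + \ETR$ is \emph{generated by $Z \in \Xcal$} if
\[
\Xcal = \bigcup_{n \text{ standard}} \Def(M;Z_n).
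\]
Such models are plentiful. Compare the construction of the minimum $\beta$-model of $\ETR$ in \cite{WilMin}.

\begin{lemma} \label{lem:generated}
Suppose $(M,\Ycal) \models \GBC + \ETR$ and a global well-order is definable from $Z \in \Ycal$. Then there is $\Xcal \subseteq \Ycal$ so that $(M,\Xcal)$ is a model of $\GBC + \ETR$ generated by $Z$.
\end{lemma}

\begin{proof}
Compute the $Z_n$ in $\Ycal$ and let $\Xcal$ be the increasing union displayed above. It is closed under first-order definability, contains a global well-order, and inherits Replacement from $\Ycal$. So $(M,\Xcal) \models \GBC$. A well-founded relation in $\Def(M;Z_n)$ has a kernel in $\Def(M;Z_{n+1})$, so $\ETR$ holds by Lemma~\ref{lem:kernel}. Since $\theta$ is first-order, $\Xcal$ and $\Ycal$ compute the same $Z_n$.
\end{proof}

For the rest of this section fix $(M,\Xcal)$ generated by $Z$, and work in it. Each $Z_n$ is a class, but by Tarski's theorem no one class defines all of them. Nevertheless there is a single class which contains set-sized approximations to all of them, mixed in with many wrong guesses.

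\begin{definition}
For $n < \omega$, an \emph{$n$-code} is a set structure $u = (\Vrm_\alpha,\in,y_0,\ldots,y_n)$, where $\alpha > \omega$ is a limit ordinal and the $y_k$ are subsets of $\Vrm_\alpha$, so that $y_0 = Z \cap \Vrm_\alpha$ and $(\Vrm_\alpha,\in,y_k,y_{k+1}) \models \theta$ for all $k < n$. A \emph{code} is an $n$-code for some $n$.
\begin{itemize}
\item The \emph{height} of $u$ is $\hgt u = \alpha$.
\item Write $u \below v$ if $u$ and $v$ are $n$-codes for the same $n$, $\hgt u < \hgt v$, and $u$ is an elementary substructure of $v$.
\item Say $u$ is \emph{deceived} if some relation definable with parameters over $u$ is ill-founded, but has no descending $\omega$-sequence which is an element of $\Vrm_\alpha$.
\end{itemize}
\end{definition}

These definitions mention satisfaction only for set structures, so they are first-order in $Z$, uniformly in $n$. By the elementary chain theorem, if $u_0 \below u_1 \below \cdots$ then the union of the $u_i$ is a code $w$, and $u_i \below w$ for all $i$.

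For standard $n$ let $\Vfrak_n = (\Vrm,\in,Z_0,\ldots,Z_n)$ and let $t^n_\alpha$ be its restriction to $\Vrm_\alpha$. By $\ETR$ there is a truth predicate for $\Vfrak_n$, so we may form the class
\[
E_n = \{ \alpha > \omega : \alpha \text{ is a limit ordinal and } t^n_\alpha \prec \Vfrak_n \}.
\]
The usual reflection argument, with the truth predicate as a parameter, shows that $E_n$ is club in $\Ord$. For $\alpha \in E_n$ the structure $t^n_\alpha$ is an $n$-code, by elementarity. Call these the \emph{true} $n$-codes, and call all other $n$-codes \emph{false}.

\begin{lemma}[Correctness lemma] \label{lem:correct}
Let $n$ be standard.
\begin{enumerate}
\item The true $n$-codes form a $\below$-chain with union $\Vfrak_n$. If $u \below v$ and $v$ is true then $u$ is true.
\item No true $n$-code is deceived.
\item If $\alpha \in E_n$ and $(\Vrm_\alpha,\in,y_0,\ldots,y_m)$ is any code of height $\alpha$, then $y_k = Z_k \cap \Vrm_\alpha$ for all $k \le \min(m,n)$.
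\end{enumerate}
\end{lemma}

\begin{proof}
Item $(1)$ is immediate from the definitions.

For $(2)$, suppose $r$ is definable over the true code $t^n_\alpha$ and has no descending sequence in $\Vrm_\alpha$. Let $R$ be the class relation given by the same definition over $\Vfrak_n$. By elementarity $R$ has no descending sequence in $\Vrm$, and $r$ is the restriction of $R$ to $\Vrm_\alpha$. So $r$ is well-founded.

We prove $(3)$ by induction on $k$. The case $k = 0$ is part of being a code. Suppose $k < \min(m,n)$ and $y_k = Z_k \cap \Vrm_\alpha$. Then $(\Vrm_\alpha,\in,y_k,y) \models \theta$ both for $y = y_{k+1}$ and for $y = Z_{k+1} \cap \Vrm_\alpha$. In each case the first half of $y$ obeys Tarski's recursion over the set structure $(\Vrm_\alpha,\in,y_k)$, so it is the satisfaction relation of that structure. Thus in both cases an index $e \in \Vrm_\alpha$ determines the same relation $r_e$, and this relation is definable over $t^n_\alpha$. If $r_e$ has a descending sequence in $\Vrm_\alpha$, then in both cases the $e$-th slice of the second half of $y$ is empty. If it does not, then in both cases that slice is a kernel for $r_e$ on $\Vrm_\alpha$. By $(2)$, $r_e$ is then well-founded, so it has only one kernel. Hence $y_{k+1} = Z_{k+1} \cap \Vrm_\alpha$.
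\end{proof}

We can now define the process which separates the true codes from the false. It plays the part which the sequence of inner mantles plays in \cite{WilMantle}.

\begin{definition}
The \emph{pruning sequence} along a class well-order $\Gamma$ is the solution $\seq{U_\gamma : \gamma \in \Gamma}$, if there is one, to the following recursion: $U_\gamma$ is the class of codes $u$ so that for every $\delta <_\Gamma \gamma$ there are $v \in U_\delta$ of arbitrarily large height with $u \below v$. A code \emph{survives} if it is in every $U_\gamma$.
\end{definition}

Suppose $(M,\Wcal) \models \GBC$ with $\Xcal \subseteq \Wcal$. Call a class well-order $\Gamma \in \Wcal$ \emph{long} if every well-founded relation in $\Xcal$ has, in $\Wcal$, a ranking into $\Gamma$.

\begin{lemma}[Survival lemma] \label{lem:survival}
Suppose $\Gamma \in \Wcal$ is long and the pruning sequence along $\Gamma$ exists in $\Wcal$. Then for each standard $n$, an $n$-code survives if and only if it is true.
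\end{lemma}

\begin{proof}
$(\Leftarrow)$ Each true $n$-code has true $n$-codes of arbitrarily large height above it. So by induction on $\gamma$, every $U_\gamma$ contains all the true $n$-codes.

$(\Rightarrow)$ Define a relation $F \in \Xcal$ on the false $n$-codes by
\[
v \mathrel F u \iff u \below v \text{ and there is } \beta \in E_n \text{ with } \hgt u < \beta \le \hgt v.
\]
I claim $F$ is well-founded. A descending sequence would be a chain $u_0 \below u_1 \below \cdots$ whose union $w$ has height in $E_n$, because $E_n$ is closed. By the Correctness Lemma~\ref{lem:correct}$(3)$ the code $w$ is true. But then $u_0$ is true by item $(1)$ of that lemma, a contradiction.

Add to $F$ one new point above all the false $n$-codes. The result is still well-founded and in $\Xcal$. As $\Gamma$ is long, we get a ranking $h$ of $F$ into $\Gamma$ and a point $\gamma^* \in \Gamma$ strictly above all its values.

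Let us see by induction on $\gamma$ that $h(u) \ge_\Gamma \gamma$ for every false $n$-code $u \in U_\gamma$. Suppose instead that $\delta = h(u) <_\Gamma \gamma$. Choose $v \in U_\delta$ with $u \below v$, whose height exceeds the least element of $E_n$ above $\hgt u$. Then $v$ is false, because $u$ is, and so $v \mathrel F u$. Thus $h(v) <_\Gamma \delta$, contrary to the inductive hypothesis for $\delta$. It follows that $U_{\gamma^*}$ contains no false $n$-code.
\end{proof}

\section{Preserving \texorpdfstring{$\ETR$}{ETR}} \label{sec:preserve}

The goal of this section is Main Theorem~\ref{main:preserve}. The arguments in \cite{HW} strengthen the condition while descending through a new well-order, and so they need closure or determinacy to control what happens after infinitely many steps. Instead I hold the condition fixed and descend through names. The resulting rank behaves much like the Galvin--Hajnal norm \cite{GalHaj}. It can only go up as the condition is strengthened, and a mixing argument shows that it eventually stops going up.

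\begin{theorem}[Main Theorem~\ref{main:preserve}, in detail] \label{thm:preserve}
Suppose $(M,\Xcal) \models \GBC + \ETR$ and $\Pbb \in \Xcal$ has the $\Ord$-cc. Then $\Pbb$ is pretame, and in any extension by $\Pbb$ every well-founded class relation has a ranking into a class well-order from $\Xcal$. Consequently the extension satisfies $\ETR$, and each of its class well-orders is isomorphic to one from $\Xcal$.
\end{theorem}

\begin{proof}
Work in the ground model. Given a class $D \subseteq \Pbb$, we can build an antichain which is maximal in $D$ by choosing conditions greedily along a global well-order of type $\Ord$. By the $\Ord$-cc it is a set. The construction is uniform in $D$, so by Replacement a set-indexed sequence of classes yields a set of such antichains. In particular $\Pbb$ is pretame.

Let $G \subseteq \Pbb$ be generic and let $R = \dot R^G$ be a well-founded class relation of the extension. Fix a condition in $G$ which forces that $\dot R$ is well-founded. From now on all conditions are below this one. On the class of pairs $(p,\sigma)$, with $p$ a condition and $\sigma$ a set name, define
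\[
(q,\tau) \sqsubset (p,\sigma) \iff q = p \text{ and } p \forces \tau \mathrel{\dot R} \sigma.
\]
This relation is in $\Xcal$. It is well-founded, because from a descending sequence $\seq{(p,\sigma_i) : i < \omega}$ we could form a name which $p$ forces to be an $\dot R$-descending sequence. By Fact~\ref{fact:rank} it has a continuous ranking $\rho \in \Xcal$ into a class well-order $\Theta \in \Xcal$. That is, $\rho(p,\sigma)$ is the least element of $\Theta$ which is strictly above $\rho(p,\tau)$ whenever $p \forces \tau \mathrel{\dot R} \sigma$. The inductions below are on statements which are first-order in $\rho$, so they are available in $\GBC$.

\begin{sublemma} \label{slem:monotone}
If $p \forces \sigma = \sigma'$ then $\rho(p,\sigma) = \rho(p,\sigma')$. If $q \le p$ then $\rho(p,\sigma) \le \rho(q,\sigma)$.
\end{sublemma}

\begin{proof}
In the first case the two pairs have the same predecessors. For the second, use induction on $\rho(p,\sigma)$. If $p \forces \tau \mathrel{\dot R} \sigma$ then $q$ forces this too, so $\rho(p,\tau) \le \rho(q,\tau) < \rho(q,\sigma)$. Thus $\rho(q,\sigma)$ is a strict upper bound for these $\rho(p,\tau)$, and $\rho(p,\sigma)$ is the least one.
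\end{proof}

The chain condition is what lets us go in the other direction.

\begin{sublemma} \label{slem:mix}
Let $\eta \in \Theta$. If $D = \{ q \le p : \rho(q,\sigma) \ge \eta \}$ is dense below $p$, then $\rho(p,\sigma) \ge \eta$.
\end{sublemma}

\begin{proof}
We use induction on $\eta$, for all $p$ and $\sigma$ at once. Suppose that $\zeta = \rho(p,\sigma) < \eta$. Let $A$ be an antichain maximal in $D$. It is a set, and it is predense below $p$. For $q \in A$ we have $\rho(q,\sigma) > \zeta$, so by continuity we may choose a name $\tau_q$ with
\[
q \forces \tau_q \mathrel{\dot R} \sigma \quad \text{and} \quad \rho(q,\tau_q) \ge \zeta.
\]
Now mix these names. For each $q \in A$ and each $(\dot x,s) \in \tau_q$, take an antichain maximal among the common extensions of $q$ and $s$, and put $(\dot x,r)$ into $\tau$ for every $r$ in this antichain. Then $\tau$ is a set name and $q \forces \tau = \tau_q$ for each $q \in A$. As $A$ is predense below $p$, we get $p \forces \tau \mathrel{\dot R} \sigma$, and so $\rho(p,\tau) < \zeta$.

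On the other hand, Lemma~\ref{slem:monotone} gives $\rho(r,\tau) \ge \zeta$ for every $r$ which extends an element of $A$. Such $r$ are dense below $p$. By the inductive hypothesis for $\zeta$ we have $\rho(p,\tau) \ge \zeta$, a contradiction.
\end{proof}

Say that $p$ is \emph{stable} for $\sigma$ if $\rho(q,\sigma) = \rho(p,\sigma)$ for all $q \le p$.

\begin{sublemma}
For each $\sigma$, the class of conditions stable for $\sigma$ is dense and open.
\end{sublemma}

\begin{proof}
Openness is clear. Given $p$, let $\zeta = \rho(p,\sigma)$. The class of $r \le p$ with $\rho(r,\sigma) > \zeta$ is not dense below $p$. This is trivial if $\zeta$ is the maximum of $\Theta$, and otherwise it follows from Lemma~\ref{slem:mix} for the successor of $\zeta$. So there is $q \le p$ with $\rho(r,\sigma) \le \zeta$ for all $r \le q$. By Lemma~\ref{slem:monotone} all these values equal $\zeta$, so $q$ is stable.
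\end{proof}

Now move to the extension. For a set $a$ put $h(a) = \rho(p,\sigma)$, where $\sigma^G = a$ and $p \in G$ is stable for $\sigma$. Such a pair exists by genericity. If $(p',\sigma')$ is another, take $q \in G$ below $p$ and $p'$ which forces $\sigma = \sigma'$. Then
\[
\rho(p,\sigma) = \rho(q,\sigma) = \rho(q,\sigma') = \rho(p',\sigma').
\]
So $h$ is a well-defined class function. If $b \mathrel R a$, take names $\tau$ for $b$ and $\sigma$ for $a$, and take $p \in G$ which is stable for both and forces $\tau \mathrel{\dot R} \sigma$. Then $h(b) = \rho(p,\tau) < \rho(p,\sigma) = h(a)$. So $h$ is a ranking of $R$ into $\Theta$.

A ranking of a linear order is an embedding, so the last sentence of the theorem follows from Lemma~\ref{lem:embed}.
\end{proof}

Together with the theorem of Hamkins and Woodin on closed forcing, this takes care of many familiar class forcings.

\begin{corollary} \label{cor:easton}
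$\GBC + \ETR$ is preserved by any finite succession of tame forcings, each of which has the $\Ord$-cc or is countably strategically closed. In particular it is preserved by adding a Cohen real and, over a model of the $\mathsf{GCH}$, by Easton's product to control the continuum function.
\end{corollary}

\begin{proof}
At each step apply Theorem~\ref{thm:preserve} or the Main Theorem of \cite{HW}. Easton's forcing is the product of a countably closed tame forcing and a set forcing, and we may force with the closed factor first.
\end{proof}

\section{Failing to preserve \texorpdfstring{$\ETR$}{ETR}} \label{sec:destroy}

I now turn to Main Theorem~\ref{main:destroy}. The plan is to add a long well-order to a model generated by a single class. If $\ETR$ held afterward we could prune along the new order, and by the Survival Lemma the survivors would reveal every $Z_n$. Since the outcome does not depend on the generic, the ground model could then define all the $Z_n$ from a single forcing relation. This will contradict Tarski's theorem.

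The forcing is club shooting, which goes back to \cite{BHK} and \cite{AS}; see \cite{GHK} for its use in class theory. For an unbounded class $S \subseteq \Ord$, let $\Pbb_S$ consist of the nonempty sets $p \subseteq S$ which are closed in $\Ord$, ordered by end-extension. Each condition has a maximum, and the union of a generic is a closed unbounded subclass of $S$. Call a class $D$ an \emph{obstruction} for $S$ if it witnesses that $\Pbb_S$ is not distributive. That is, for some ordinal $\delta$ the slices $D_i$ for $i < \delta$ are dense open subclasses of $\Pbb_S$ whose intersection is not dense. This is expressed by a first-order sentence $\psi$ about $(\Vrm,\in,S,D)$.

It may help to see first why the obvious choice of $S$ is not enough. We will obtain a long well-order by descending through a definable relation while simultaneously climbing through the codes. An infinite descent of this kind converges to a deceived code. So we would like a club of ordinals which are not heights of deceived codes. The club $E_n$ achieves this for $n$-codes, but the sequence of the $E_n$ is not a class, and we have no guarantee that they have even one point in common. The remedy is Rosser's trick. We tolerate a deceived code so long as it can point to an obstruction for the very class $S$ we are defining.

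\begin{theorem}[Main Theorem~\ref{main:destroy}, in detail] \label{thm:destroy}
Let $(M,\Xcal)$ be a countable model of $\GBC + \ETR$ generated by $Z$. There is an unbounded class $S \subseteq \Ord$, definable from $Z$ with no other parameters, so that $\Pbb_S$ is distributive in $(M,\Xcal)$, and every extension by $\Pbb_S$ contains a long well-order and fails to satisfy $\ETR$.
\end{theorem}

\begin{proof}
Work in $(M,\Xcal)$, with the notation of Section~\ref{sec:coding}. Say that a code $u$ of height $\alpha$ \emph{objects to} a set $s \subseteq \alpha$ if there is $d \subseteq \Vrm_\alpha$, definable with parameters over $u$, so that $(\Vrm_\alpha,\in,s,d) \models \psi$. Define $S$ by
\begin{equation} \label{eq:S} \tag{$*$}
\alpha \in S \iff \text{every deceived code of height $\alpha$ objects to $S \cap \alpha$.}
\end{equation}
This is an ordinary recursion on the ordinals with set-sized stages, so $S$ is definable from $Z$. No code has successor height, so $S$ contains every successor ordinal and is unbounded. From now on, ``$u$ objects'' means that $u$ objects to $S \cap \hgt u$.

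\begin{sublemma} \label{slem:object}
If $u \below v$, then $u$ objects if and only if $v$ objects. If some true code objects, then $\Xcal$ contains an obstruction for $S$. Conversely, if $\Xcal$ contains an obstruction for $S$ then for some standard $n$ every true $n$-code objects.
\end{sublemma}

\begin{proof}
An ordinal $\beta$ is in $S$ just in case it is in some $s \subseteq \beta+1$ which obeys \eqref{eq:S} at every ordinal $\le \beta$. Checking this requires only $Z \cap \Vrm_\beta$ and quantification over $\Vrm_{\beta+\omega}$, since the latter contains all codes of height $\le \beta$, their satisfaction relations, and all $\omega$-sequences of their elements. So one formula defines $S$ over $(\Vrm,\in,Z)$ and also defines $S \cap \alpha$ over $(\Vrm_\alpha,\in,Z \cap \Vrm_\alpha)$ for every limit $\alpha > \omega$.

For $\phi(x,z)$ in the language of $n$-codes, use this formula to write out the sentence
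\[
\psi_\phi \colon \quad \text{``for some $z$, the class $\{ x : \phi(x,z) \}$ is an obstruction for $S$.''}
\]
An $n$-code objects if and only if it satisfies some $\psi_\phi$, which gives the first claim. If a true $n$-code satisfies $\psi_\phi$ then so does $\Vfrak_n$, and an obstruction can be read off from the truth predicate for $\Vfrak_n$. Finally, an obstruction in $\Xcal$ is definable over $\Vfrak_n$ for some standard $n$, because $Z$ generates $\Xcal$. Then $\Vfrak_n$ satisfies some $\psi_\phi$, and hence so does every true $n$-code.
\end{proof}

Next comes the payoff from the self-reference: an obstruction would refute itself.

\begin{sublemma} \label{slem:distributive}
There is no obstruction for $S$ in $\Xcal$. Thus $\Pbb_S$ is distributive, and no true code objects.
\end{sublemma}

\begin{proof}
Suppose $D \in \Xcal$ is an obstruction, with dense open slices $\seq{D_i : i < \delta}$. By Lemma~\ref{slem:object}, fix a standard $n$ so that every true $n$-code objects.

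I claim that $E_n \subseteq S$. Let $\alpha \in E_n$ and let $u$ be a deceived $m$-code of height $\alpha$, where $m$ need not be standard. We apply the Correctness Lemma~\ref{lem:correct}. If $m \le n$ then $u$ is a reduct of $t^n_\alpha$, which is impossible because $t^n_\alpha$ is not deceived. So $m > n$ and $t^n_\alpha$ is a reduct of $u$. Since $t^n_\alpha$ objects, $u$ objects too. Hence $\alpha \in S$ by \eqref{eq:S}.

Now take any $p \in \Pbb_S$. Using a global well-order, build a descending sequence $\seq{p_i : i \le \delta}$ of conditions below $p$, each with its maximum in $E_n$. To get $p_0$, put an element of $E_n$ on top of $p$. To get $p_{i+1}$, extend $p_i$ into $D_i$ and put an element of $E_n$ on top. At limits take the union and add its supremum, which is in $E_n$ and therefore in $S$. Then $p_\delta \le p$ lies in every $D_i$. So the intersection of the $D_i$ is dense, and $D$ was not an obstruction after all.
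\end{proof}

Let $G \subseteq \Pbb_S$ be any generic, and let $C = \bigcup G$. By Fact~\ref{fact:forcing} the extension is a model $(M,\Xcal[G])$ of $\GBC$ with the same sets. In it, $C$ is a club contained in $S$.

Work in the extension. If $u$ is a code and $e = (\phi,z)$ is an index, with $\phi$ in the language of $u$ and $z \in \Vrm_{\hgt u}$, write $r^u_e$ for the relation which $e$ defines over $u$. Call $(u,e,a)$ a \emph{marked code} if
\begin{itemize}
\item $u$ is a code which does not object, and $\hgt u \in C$;
\item $e$ is an index as above, and $u \models$ ``the relation defined by $e$ is well-founded''; and
\item $a \in \Vrm_{\hgt u}$.
\end{itemize}
Define a relation on marked codes by
\[
(v,e',b) \ll (u,e,a) \iff u \below v \text{ and } e' = e \text{ and } b \mathrel{r^v_e} a.
\]
It is first-order definable from $Z$ and $C$.

\begin{sublemma} \label{slem:wf}
The relation $\ll$ is well-founded.
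\end{sublemma}

\begin{proof}
Suppose $\seq{(u_i,e,a_i) : i < \omega}$ is descending. This sequence is a set in $M$. We have $u_0 \below u_1 \below \cdots$, so the union $w$ of the $u_i$ is a code which elementarily extends each of them. By elementarity, $w$ thinks $r^w_e$ is well-founded. Also by elementarity, $a_{i+1} \mathrel{r^w_e} a_i$ for all $i$. So $w$ is deceived. Because $C$ is closed, $\hgt w \in C \subseteq S$, and so by \eqref{eq:S} the code $w$ objects. By Lemma~\ref{slem:object} so does $u_0$, contrary to the definition of a marked code.
\end{proof}

By Fact~\ref{fact:rank}, which for this needs only $\GBC$, the relation $\ll$ has a ranking into some class well-order of the extension.

\begin{sublemma} \label{slem:long}
If $\pi \in \Xcal[G]$ is a ranking of $\ll$ into a class well-order $\Gamma \in \Xcal[G]$, then $\Gamma$ is long.
\end{sublemma}

\begin{proof}
Let $R \in \Xcal$ be well-founded. Fix a standard $n$ and an index $e$ which defines $R$ over $\Vfrak_n$. The class $E_n \cap C$ is unbounded, being the intersection of two clubs in a model of $\GBC$. Suppose $\alpha \in E_n \cap C$ and $e,a \in \Vrm_\alpha$. Then $(t^n_\alpha,e,a)$ is a marked code: $t^n_\alpha$ does not object by Lemma~\ref{slem:distributive}, and by elementarity it thinks $e$ defines a well-founded relation. So for each set $a$ we may define
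\[
h(a) = \min\nolimits_\Gamma \{ \pi(t^n_\alpha,e,a) : \alpha \in E_n \cap C \text{ and } e,a \in \Vrm_\alpha \}.
\]
Suppose $b \mathrel R a$. Let $\alpha$ attain the minimum for $a$, and choose $\beta > \alpha$ in $E_n \cap C$ with $b \in \Vrm_\beta$. Then $(t^n_\beta,e,b) \ll (t^n_\alpha,e,a)$, whence
\[
h(b) \le_\Gamma \pi(t^n_\beta,e,b) <_\Gamma \pi(t^n_\alpha,e,a) = h(a).
\]
So $h$ is a ranking of $R$ into $\Gamma$.
\end{proof}

It remains to refute $\ETR$ in the extension. Suppose it holds there. Fix a ranking $\pi$ of $\ll$ into a class well-order $\Gamma$, and let $U$ be the pruning sequence along $\Gamma$. Choose class names $\dot\pi$, $\dot\Gamma$, and $\dot U$ for these. By the forcing theorem, some $p \in G$ forces the first-order statement
\begin{center}
``$\dot\pi$ is a ranking of $\ll$ into the well-order $\dot\Gamma$, and $\dot U$ is the pruning sequence along $\dot\Gamma$,''
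\end{center}
where $\ll$ is defined from $Z$ and the generic club. Again by the forcing theorem, the class
\[
W = \{ u : u \text{ is a code and } p \forces \text{``$\check u$ survives in $\dot U$''} \}
\]
is in $\Xcal$.

Lemma~\ref{slem:long} was proved for an arbitrary generic. So whenever $H$ is a generic containing $p$, the order $\dot\Gamma^H$ is long in $\Xcal[H]$. By the Survival Lemma~\ref{lem:survival}, for standard $n$ the $n$-codes which survive in $\dot U^H$ are exactly the true ones. The model is countable, so every extension of $p$ belongs to some generic. It follows that, for every standard $n$, the $n$-codes in $W$ are exactly the true $n$-codes.

Because $Z$ generates $\Xcal$, there is a standard $m$ with $W \in \Def(M;Z_m)$. But $Z_{m+1}$ is the union of the last predicates of the $(m+1)$-codes in $W$. So $Z_{m+1}$, and with it the truth predicate for $(\Vrm,\in,Z_m)$, is definable from $Z_m$ and set parameters. This contradicts Tarski's theorem.
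\end{proof}

\begin{corollary}
Main Theorem~\ref{main:destroy} holds. If $M \models \Vrm = \HOD$, then the forcing may be taken to be first-order definable over $M$ without parameters.
\end{corollary}

\begin{proof}
Let $Z \in \Ycal$ be a global well-order, or let $Z = \emptyset$ in case $M \models \Vrm = \HOD$. Get $\Xcal$ from Lemma~\ref{lem:generated} and apply Theorem~\ref{thm:destroy}. The forcing is distributive, so it is tame and adds no sets. If $\Gamma$ is long and $\Lambda \in \Xcal$ is a class well-order, then a ranking of $\Lambda + 1$ into $\Gamma$ embeds $\Lambda$ into a proper initial segment of $\Gamma$.
\end{proof}

In particular, countable strategic closure cannot be replaced by distributivity in the theorem of Hamkins and Woodin. Note also that the extension still satisfies $\ETR_\Lambda$ for every class well-order $\Lambda$ of the ground model.

A transitive model of class theory can be wrong about which of its classes are well-orders, and one might suspect that the new order is long only because it is ill-founded when seen from outside. This is not so. Recall that a \emph{$\beta$-model} is a transitive model which is correct about the well-foundedness of its class relations.

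\begin{corollary}
If there is a transitive model of $\ZFC$ with an inaccessible cardinal, then there is a $\beta$-model of $\GBC + \ETR$ with a tame forcing extension which has the same sets, is a $\beta$-model, contains a long well-order, and fails to satisfy $\ETR$.
\end{corollary}

\begin{proof}
Let $N$ be a countable transitive model of $\ZFC$ in which $\kappa$ is inaccessible. Let $M = \Vrm_\kappa^N$ and $\Ycal = \Vrm_{\kappa+1}^N$, so that $(M,\Ycal) \models \GBC + \ETR$. Let $Z \in \Ycal$ well-order $M$, and carry out the construction of $\Xcal$ and $S$ inside $N$. There $E = \bigcap_{n < \omega} E_n$ is club in $\kappa$. By the Correctness Lemma~\ref{lem:correct}, every code with height in $E$ is true and hence not deceived. So $E \subseteq S$, and in $N$ the conditions with maximum in $E$ form a $\mathord{<}\kappa$-closed dense subset of $\Pbb_S$.

Let $G \subseteq \Pbb_S$ be generic over $N$. It is then generic over $(M,\Xcal)$, so Theorem~\ref{thm:destroy} applies, and $\Xcal[G] \subseteq N[G]$. Every $\omega$-sequence from $M$ in $N[G]$ is an element of $M$. So a relation which $(M,\Xcal[G])$ thinks is well-founded is well-founded in the transitive model $N[G]$ of $\ZFC$, and therefore really is well-founded. Thus $(M,\Xcal[G])$ is a $\beta$-model, and so is its submodel $(M,\Xcal)$.
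\end{proof}

\section{Future work}

Tame forcing cannot destroy $\ETR$ over a model of open class determinacy, while it can over any countable model generated by one class. I do not know where the boundary lies, but I expect that open class determinacy is more than is needed.

\begin{conjecture}
There is a countable model of $\GBC + \ETR$ in which open class determinacy fails, but all of whose tame forcing extensions satisfy $\ETR$.
\end{conjecture}

The proof of Theorem~\ref{thm:preserve} uses $\ETR$ in the ground model to get a continuous ranking, so it says nothing about set forcing over weaker models.

\begin{question}
Over a model of $\GBC$ alone, can set forcing add a class well-order which embeds into no class well-order of the ground model?
\end{question}

\end{document}
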